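# KVol on the Teichmüller disk of the regular n-gon for n ≡ 2 mod 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boulanger computed KVol on the Teichmüller disk of the regular $n$-gon for $n\equiv0 \pmod 4$. We treat the remaining case $n\equiv 2\pmod 4$, where the surface has two singularities. We give an exact formula on the whole disk, find the maximum for every $n$, and find the minimum for $n\ge14$. Unlike in the case of one singularity, the maximum is attained at an isolated point for $n=10,14$, and the regular decagon is not a minimum.

## 1. Introduction

For a translation surface $X$, put
$$K=\sup_{\alpha,\beta}\frac{\operatorname{Int}(\alpha,\beta)}{l(\alpha)l(\beta)},\qquad \operatorname{KVol}(X)=\operatorname{Area}(X)\,K,$$
where $\alpha,\beta$ are closed curves and Int is the algebraic intersection. Let $X_n$ be the regular $n$-gon with opposite sides glued.

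**Known results.** For $n\equiv0\pmod4$, Boulanger [B1, Theorem 1.1] proved that on the disk of $X_n$ one has $\operatorname{KVol}=K_0/\cosh\operatorname{dist}(\cdot,\mathcal G)$, where $\mathcal G$ is an explicit union of geodesics. He also showed that $X_n$ is the unique minimum. Similar formulas hold for double odd polygons [BLM] and for Bouw–Möller surfaces with one singularity [BP].

For $n\equiv2\pmod4$, [B1] gives only an upper bound on the disk, equal to $\Phi^2V_n$ in the notation below. Boulanger [B2] later proved
$$\operatorname{KVol}(X_n)=\frac n{8\tan(\pi/n)}.\tag{1}$$
He lists the rest of the disk as open, including the value at the staircase model.

**New results.** From now on $n=2N\ge10$ with $N$ odd. Put
$$\theta=\frac\pi n,\quad [k]=\frac{\sin k\theta}{\sin\theta},\quad \Phi=[2],\quad \mu=\Phi^2-2,\quad V_n=\frac n{8\sin^2 2\theta}.$$
For $z\in\mathbb H^2$, let $X(z)$ be the surface glued from the affinely regular $n$-gon with consecutive sides $1$ and $\Phi z-1$. This is the parametrisation of [B1]: the staircase is $z=i$, and $X_n$ is $z=e^{i\theta}$. By Veech [V], the reflections in the sides of
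$$\Delta=\{0\le\operatorname{Re}z\le\Phi/2,\ |\Phi z-1|\ge1\}$$
generate the extended Veech group, so it suffices to work in $\Delta$. Let $\Delta_1$ and $\Delta_2$ be the parts of $\Delta$ where $|z-\Phi/2|\le\Phi/2$ and $|z-\Phi/2|\ge\Phi/2$, respectively.

**Theorem A.** Let $\mathcal A=\{(j,x,y)\in\mathbb Z^3: y=0\text{ or }y\mid x\}$. For $s=(j,x,y)\in\mathcal A$ put
$$v_s=\bigl(x,\ y+j(2x+1)\bigr),\qquad \ell_s=\bigl|(1+x\Phi^2)(1+j\Phi z)+y\Phi z\bigr|.$$
Then for every $z\in\Delta$,
$$\operatorname{KVol}(X(z))=V_n\,\Phi^3\operatorname{Im}z\ \sup_{s,s',t,t'\in\mathcal A}\frac{|\det(v_s-v_{s'},\,v_t-v_{t'})|}{(\ell_s+\ell_{s'})(\ell_t+\ell_{t'})}.$$

For the extreme values, put
$$\Theta(r)=\sqrt{r^2+\tfrac14}+\sqrt{[3]^2r^2+\tfrac14(\mu-1)^2},\qquad S(r)=\frac{2\Phi^2r}{\Theta(r)^2}.$$

**Theorem B.**

(a) $\operatorname{KVol}\le V_n$ on $\Delta_2$. Moreover $\operatorname{KVol}=V_n$ on every geodesic joining two points of $\Phi\mathbb Z\cup\{\infty\}$, in particular at the staircase.

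(b) If $z\in\Delta_1$ and $|z-\Phi|\ge2.55|z|$, then $\operatorname{KVol}=V_n/\cosh\operatorname{dist}(z,\gamma_{0,\Phi})$, where $\gamma_{0,\Phi}$ is the geodesic from $0$ to $\Phi$.

(c) For $n\ge18$, the maximum of KVol on the disk is $V_n$. For $n=10,14$ it is $V_n\max_{r>0}S(r)>V_n$, and it is attained at exactly one point of $\Delta$.

(d) For $n\ge14$, $X_n$ is the unique minimum in $\Delta$. For $n=10$ it is not a minimum.

By (c), no formula of the shape $K_0/\cosh\operatorname{dist}(\cdot,\mathcal G)$ exists for $n=10,14$. We do not locate the minimum for $n=10$.

**Method.** As in [MM], we view $K$ as the norm of Int for the stable norm. A maximising sequence produces a linear form bounded by length, and only saddle connections on which this bound is nearly sharp matter. We classify these in §4, using cylinder estimates in the style of [BLM, B1] and an induction modelled on the renormalisation of [SU]. The classification is refined in §5. Decimal constants are rounded in the safe direction.

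## 2. Setting

We use $1.902<\Phi<2$, $1.618<\mu<2$, and
$$[k-1]+[k+1]=\Phi[k],\quad [3]=\mu+1\le\mu^2,\quad [4]=\Phi\mu,\quad 1+[5]=\mu[3],\quad [5]\ge1.236\,[3],\quad \Phi^2/\mu\le\sqrt5 .$$
Let $P,Q$ be the singularities. The same letter denotes a saddle connection, its class in $H_1(X,\{P,Q\})$, and its holonomy. We write $|s|$ for the length of the holonomy and $\hat s=s/|s|$.

A *curve* will mean a closed saddle connection, or the difference of two saddle connections from $P$ to $Q$. These saddle connections are its *pieces*. Every closed path is homologous to a sum of such curves of no greater total length, so they suffice to compute $K$.

### 2.1 Staircases

A *presentation* of $X$ is an affinely regular $n$-gon that glues to $X$. Its sides satisfy $e_{j+N}=-e_j$ and $e_{j-1}+e_{j+1}=\mu e_j$. Put $d_j=e_j+e_{j+1}$.

The *rank* $r\le N$ of a diagonal is the number of sides it spans. A diagonal of odd rank joins $P$ to $Q$ and has holonomy $[r]e_j$ for some $j$. A diagonal of even rank is closed and has holonomy $[r]d_j/\Phi$.

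A *sector* $(a,b)$ is the cone spanned by a side $a$ and by the sum $b$ of $a$ and an adjacent side. We call $a$ horizontal and $b$ vertical. The number $\Omega=|a\wedge b|$ is the same for all sectors.

Let $D_1=a,\ D_2=b,\ D_3=c,\dots,D_N$ be the zigzag of diagonals of ranks $1,\dots,N$, alternately horizontal and vertical. The staircase model [B1, §2.2] decomposes $X$ into parallelograms $R_k$ with sides $D_k,D_{k+1}$, for $1\le k<N$. The union $C_k=R_{k-1}\cup R_k$ is a cylinder crossed by $D_k$. Its core is $\zeta_k=D_{k-1}+D_{k+1}$, where $D_0=D_{N+1}=0$. For odd $k$, $C_k$ is vertical, with $P$ on one boundary and $Q$ on the other. Write $\zeta=\zeta_2=a+c$.

**(F1)** A saddle connection in the closed sector has class $\sum n_kD_k$, where $n_k\ge0$ is the number of times it crosses $C_k$. Moreover $n_1\le n_3+1$.

**(F2)** A *crossing* is a saddle connection that crosses a single vertical cylinder $C_k$, once. Its class is $\pm(D_k+pD_{k-1}+qD_{k+1})$ with $|p-q|\le1$. It is *outer* if $k\ge5$. All sides are crossings.

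**(F3)** Let $T(a)$ be the set of saddle connections in the closure of $C_2$. Up to sign, they are
$$a,\quad c,\quad b+j\zeta,\quad \pm a+k(b+j\zeta)\qquad(j\in\mathbb Z,\ k\ge1).$$
Indeed, a saddle connection crossing $C_2$ several times passes through $a$ between crossings, so it drifts from one end of $a$ to the other.

The vertical affine twist sends $a\mapsto a+b$ and $c\mapsto c+\zeta_3$, and maps $T(a)$ to $T(a+b)$. We call the elements of $\bigcup_{j\in\mathbb Z}T(a+jb)$ *inner*.

**(F4)** Cutting each $R_k$ along its other diagonal gives the *child presentation*. Its sides $e'_0,\dots,e'_{N-1}$ are
$$a,\ D_2+D_3,\ D_4+D_5,\ \dots,\ D_{N-1}+D_N,\ D_{N-1}+D_{N-2},\ \dots,\ D_4+D_3,\ a+b .$$

**(F5)** Let $m_k$, for $k$ odd, be the net number of times a closed path $\beta$ crosses $C_k$ from the $P$ side to the $Q$ side. Then $\sum m_k=0$, and $\operatorname{Int}(D_k,\beta)=\pm(m_1+m_3+\dots+m_{k-1})$ for even $k$.

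Let $x,x'$ be crossings of $C_k,C_l$ with $k,l\ge3$. Orient $a,x,x'$ from $P$ to $Q$, and put $\omega(x,x')=\operatorname{Int}(x-a,x'-a)$. Then
$$|\omega|\le1\ \text{ if }k\ne l,\qquad \omega=\pm(p-p')\ \text{ if }k=l.\tag{2}$$
In the first case the two curves meet only along $a$. In the second, apply (F5) to $\omega=\operatorname{Int}(x-a,x'-x)$. The sign depends only on $k$.

### 2.2 The base polygon

Fix $z\in\Delta$, and let $\Pi$ be the presentation with $e_1/e_0=\Phi z-1$. Unless stated otherwise, the sector is $(a,b)=(e_0,d_0)$. Put $B=d_{-1}$ and $B^*=d_1$.

The sides $f_j=(-1)^je_j$ go from $P$ to $Q$. Using indices $-1,\dots,N-2$, the form Int is, up to a global sign, the restriction of
$$I(f_i,f_j)=\operatorname{sign}(j-i).$$

The affine map from the regular polygon to $\Pi$ stretches least in a direction between $e_0$ and $b$. Hence
$$|e_0|\le|e_1|\le|e_{-1}|\le|e_2|\le|e_{-2}|\le\cdots.\tag{3}$$
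Let $e',e$ be adjacent sides other than the pair $e_0,e_1$, with $e'$ earlier in (3). Then $|\mu e'-e|\le|e|$, that is,
$$\langle e,e'\rangle\ge\tfrac\mu2|e'|^2.\tag{4}$$

In *normal coordinates* we have $b=(0,1)$ and
$$e_0=(w,h),\quad e_1=(-w,1-h),\quad e_{-1}=([3]w,[3]h-1),\quad e_2=(-[3]w,\mu-[3]h),$$
$$B=(\Phi^2w,g),\qquad B^*=(-\Phi^2w,\mu-g),\qquad g=\Phi^2h-1.$$
Put $R=|B|/|b|=|z-\Phi|/|z|$. Then $\Delta=\{0\le h\le\frac12,\ R\ge1\}$, and $\Delta_1$ is the part where $g\ge0$. Since $|z|^2\le\Phi\operatorname{Re}z\le\Phi^2/2$ on $\Delta_1$,
$$|e_{-1}|\le[3]|e_0|\quad\text{and}\quad|e_2|\le[5]|e_0|\qquad\text{on }\Delta_1.\tag{5}$$

Put $\sigma=\Phi^2\Omega K$. Evaluating the affine invariant $\operatorname{Area}/\Omega$ at $X_n$ gives $\operatorname{KVol}=V_n\sigma$.

The curves $U=f_{-1}-f_1$ and $W=f_0-f_2$ intersect twice, and $b,B$ intersect once. Therefore
$$\sigma\ge\sigma_1:=\frac{2\Phi^2\Omega}{l(U)l(W)},\qquad \sigma\ge\sin\angle(b,B).\tag{6}$$

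## 3. Lower bounds and the minimum

**Lemma 1.** (a) For $z\in\Delta_2$ put
$$x=\frac{\Phi\operatorname{Re}z}{|z|^2}\in[0,1],\qquad \delta=\operatorname{dist}\bigl(x,\{0,1,\tfrac12,\tfrac13,\dots\}\bigr),\qquad \vartheta=\frac{\delta|z|^2}{\Phi\operatorname{Im}z}.$$
Then $\sigma\ge(1+\vartheta^2)^{-1/2}$ and $\vartheta^2\le\delta^2/(x(2-x))\le1/15$. In particular $\sigma\ge0.968$. (For $x=0$, read such quotients as $0$.)

(b) If $z\in\Delta_1$ and $\langle e_0,e_1\rangle\le0$, then $\sigma\ge(1+\mu^2/\Phi^4)^{-1/2}\ge2/\sqrt5$.

*Proof.* (a) Pairing $b$ with $\zeta$ or with $j\zeta-b$ bounds $\sigma$ below by the sine of their angle. In normal coordinates $j\zeta-b=j(\Phi^2w,\,x-1/j)$, which gives the first claim. Next, $|z|^2\le\Phi^2/(2x)$ and $(\operatorname{Im}z)^2\ge|z|^2(1-x/2)$ give the bound on $\vartheta$. Since $\delta\le x/5$ for $x\le\frac12$, this bound is largest at $x=\frac34$.

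(b) Here $w^2\ge h(1-h)$, so $g/(\Phi^2w)\le(h-\Phi^{-2})/\sqrt{h(1-h)}\le\mu/\Phi^2$. Apply (6). ∎

Put
$$\rho=\frac{\Phi^2}{\sigma\mu^2[3]},\qquad r=\sqrt{w^2+(\tfrac12-h)^2},\qquad r_0=\tfrac12\tan\theta .$$
At $X_n$ we have $r=r_0$, and (1) says $\sigma=S(r_0)=2\cos^2\theta\sin2\theta$.

**Lemma 2.** If $n\ge14$ and $z\ne e^{i\theta}$, then $\sigma>S(r_0)$. If $\rho>0.65$, then $n\ge22$, $z\in\Delta_1$ and $r<0.1$.

*Proof.* We may assume $\sigma\le0.825$, since otherwise both claims hold. Then $z\in\Delta_1$. Put $u=\frac12-h=r\sin\psi$ and $k=\Phi^2/\mu>2$.

The condition $R\ge1$ reads $u\le k(r^2-r_0^2)$, so $\sin\psi\le kr$. The second bound in (6) gives $kr(\cos\psi+1.46\sin\psi)\le0.73$. Hence $r\le0.365$ and $\psi\le28^\circ$.

By Cauchy–Schwarz, applied to $|e_0|+|e_1|$ and to $|e_{-1}|+|e_2|$, we have $l(U)+l(W)\le2\Theta(r)$. Thus
$$\sigma\ge\frac wr\,S(r)\ge0.882\,S(r).\tag{7}$$
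The function $\Theta(r)/\sqrt r$ is convex in $\log r$. So the minimum of $S$ on an interval is attained at an endpoint.

For $n=10$, both $S(r_0)$ and $S(0.365)$ exceed $1$, contradicting $\sigma\le0.825$.

Let $n\ge14$. On $[\frac14,0.365]$ we have $S\ge0.94$ for $n=14$, and $S\ge0.85$ for $n\ge18$. In these two cases $S(r_0)<0.825$ and $S(r_0)<0.664$, so (7) gives $\sigma>S(r_0)$.

Now let $r\le\frac14$ and $y=r^2-r_0^2$, which is positive unless $z=e^{i\theta}$. Then $w^2\ge r_0^2+y-k^2y^2$. Since $\Theta^2$ is concave in $r^2$,
$$\Theta(r)^2\le\Theta(r_0)^2(1+\kappa y),\qquad \kappa=\tfrac12\Phi^2(1+[3]^2)\le20 .$$
So $\sigma>S(r_0)$ as soon as $(1-k^2y)/r_0^2>2\kappa+\kappa^2y$. For $n=14$, the left side exceeds $59$ and the right side is below $48$. For $n\ge18$, the corresponding numbers are $93$ and $65$. This proves the first claim.

The first claim gives $\rho<0.65$ for $n=14,18$. For $n\ge22$, $\rho>0.65$ implies $\sigma/\Phi^2<0.144$. On the other hand, (7) gives $\sigma/\Phi^2>0.147$ for $0.1\le r\le0.365$. ∎

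## 4. Reduction to inner saddle connections and outer crossings

### 4.1 Calibrations

Take a maximising sequence of pairs of curves $(\alpha_i,\beta_i)$. After passing to a subsequence,
$$\lambda=\lim\frac{\operatorname{Int}(\cdot,\beta_i)}{K\,l(\beta_i)}$$
exists, and $|\lambda(\alpha)|\le l(\alpha)$ for every closed path $\alpha$. By Hahn–Banach, $\lambda$ extends to $H_1(X,\{P,Q\})$ with $|\lambda(s)|\le|s|$ for all saddle connections $s$. We call $\lambda$ a *calibration*.

A family of saddle connections is *slack* if $|\lambda(s)|\le(1-\varepsilon)|s|$ on it, for some $\varepsilon>0$.

**Lemma 3.** Suppose $K$ is computed by curves with pieces in a set $\mathcal L\ni e_0$. Suppose $\mathcal F\subset\mathcal L\setminus\{e_0\}$ is slack for every calibration coming from such curves. Then $K$ is computed by curves with pieces in $\mathcal L\setminus\mathcal F$.

*Proof.* Since $\lambda(\alpha_i)/l(\alpha_i)\to1$, the pieces of $\alpha_i$ in $\mathcal F$ have length $o(l(\alpha_i))$. Replacing them by $e_0$ keeps the sequence maximising. Now exchange the roles of $\alpha_i$ and $\beta_i$. ∎

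Call a closed class $Y$ *weak* if $|\lambda(Y)|\le\rho|Y|$. A sector of any presentation is *acute* if $\langle a,b\rangle\ge0$, and *strongly acute* if $\langle a,b-a\rangle\ge0$.

**Lemma 4.** In any sector, $\zeta_3$ is weak, and so are $D_k$ and $\zeta_k$ for even $k\ge4$. In an acute sector, nonnegative combinations of these classes are also weak.

*Proof.* We have $\int_\beta|b\wedge d\beta|\ge\Omega\sum[k]|m_k|$. By (F5), the sum is at least $(1+[5])|\operatorname{Int}(D_k,\beta)|$ for even $k\ge4$, and at least $\Phi^2|m_3|$. Likewise $\int_\beta|a\wedge d\beta|\ge\Omega[k]\,|\operatorname{Int}(\zeta_k,\beta)|/\Phi$ for even $k$. So each listed class $Y$ satisfies
$$|\operatorname{Int}(Y,\beta)|\le\rho K\int_\beta|Y\wedge d\beta| .$$
For a combination with horizontal part $H$ and vertical part $V$, use $|H\wedge u|+|V\wedge u|\le\max|H\pm V|=|H+V|$ for unit vectors $u$. ∎

### 4.2 The interior of a sector

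In this subsection $(a,b)$ is an acute sector of any presentation, scaled so that $|b|=1$. Put $F(\delta)=|a+\delta b|$. A saddle connection in the interior of the sector is *listed* if it is an outer crossing or lies in some $T(a+jb)$ with $j\ge0$.

**Lemma 5.** Suppose that $|a|\le2$ and that, for some $0<\delta_0\le\mu/[5]$,
$$F(\delta_0)-F(0)>\rho\delta_0,\qquad [3]\bigl(F(1)-F(0)\bigr)-F'(1)>\rho\mu,\qquad F'(1)\ge\tfrac{1+\rho}2.\tag{8}$$
Then the listed saddle connections outside $T(a)$ are slack, with $\varepsilon$ depending only on $n$ and the margins in (8). If $\rho\le0.65$, this applies uniformly to all strongly acute sectors.

*Proof.* An outer crossing in the interior of the sector is $D_k$ plus a weak class of holonomy $\delta[k]b$, with $\delta\ge[k-1]/(\Phi[k])\ge\mu/[5]$. Its length is $[k]F(\delta)$, while $|\lambda|\le[k](F(0)+\rho\delta)$. Convexity of $F$ gives the claim for these.

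For $j\ge1$, put $c_j=c+j\zeta_3$. An element of $T(a+jb)\setminus T(a)$ is a sum of $n_3\ge1$ terms among $c_j-b,\ c_j,\ c_j+b$, and at most $n_3+1$ copies of $a+jb$. Project onto the direction of $a+jb$. For the three kinds of term, the projection exceeds $|\lambda|$ by at least
$$A_j-F'(j)+\rho,\qquad A_j,\qquad A_j+F'(j)-1,\qquad\text{where }A_j=[3](F(j)-F(0)-\rho j).$$
By (8), the first quantity is the smallest. It is positive for $j=1$ and grows by at least $\mu(1-\rho)/2$ at each step. The length is $O(jn_3)$, so the family is slack.

In a strongly acute sector, $F(\delta)^2\ge(1+2\delta)F(0)^2+\delta^2$. By Cauchy–Schwarz,
$$F(\delta)-F(0)\ge\delta\sqrt{2\delta/(1+2\delta)}.$$
Also $F'(1)\ge(h+1)/\sqrt{3h+1}\ge0.94$, where $h=\langle a,b\rangle$. This gives (8) with $\delta_0=0.4$. ∎

**Lemma 6.** Let $\rho\le0.65$. In the interior of an acute sector, the unlisted saddle connections are slack. In the interior of a strongly acute sector, all those outside $T(a)$ are slack. In both cases $\varepsilon$ depends only on $n$.

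*Proof.* By Lemma 5, the first statement for a saddle connection $s$ implies the second. We use induction on $\sum n_k$ from (F1). This number drops when we pass to a sector of the child presentation containing $s$ in its interior.

The child sector $(a+b,b)$ is acute, and its listed elements are listed for $(a,b)$. The other child sectors inside $(a,b)$ are strongly acute, because all $e'_j$ lie in $(a,b)$. By induction we may therefore assume one of the following:

- $s$ is a side or diagonal of the child presentation;
- $s\in T(e'_j)$, with direction between $d'_{j-1}$ and $d'_j$.

The sides, the diagonals parallel to $a+b$, and the sets $T(e'_0)$ and $T(e'_{N-1})$ contribute only listed elements. Diagonals of even rank at least $4$ are weak. By (F4) and Lemma 4, $d'_1,\dots,d'_{N-3}$ are weak.

Call $y$ the *slope* of $a+yb$. The sides $e'_1,\dots,e'_{N-1}$ have slopes in $[\frac13,1]$. The $d'_j$ inside the sector have slopes in $[\frac14,1]$, and $d'_1,\dots,d'_{N-3}$ have slopes in $[\frac13,\frac23]$. Vectors of slopes $y\le y'\le4y$ make an angle whose tangent is at most $(y'-y)/(2\sqrt{yy'})\le\frac34$. So if $Y$ is weak, $|\lambda(s_0)|\le|s_0|$, and the slopes of $s_0$ and $Y$ are within a factor $4$, then
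$$|s_0+Y|-|\lambda(s_0+Y)|\ge(\tfrac45-\rho)|Y|.\tag{9}$$

A remaining diagonal of odd rank at least $5$ is the sum of an end side among $e'_1,\dots,e'_{N-1}$ and a weak diagonal. So (9) applies.

All other remaining $s$ lie in $T(e'_j)$ with $1\le j\le N-2$. By (F3),
$$s=\epsilon e'_j+xd'_{j-1}+yd'_j,\qquad \epsilon\in\{0,\pm1\},\quad x,y\ge0,$$
where either $\frac12\le x/y\le2$, or $xy=0$ and $\epsilon\ge0$. If none of $d'_1,\dots,d'_{N-3}$ occurs, then $s$ is listed. Otherwise let $Y$ be such a term.

The remainder $s_0=s-Y$ is zero or a multiple of a saddle connection. If it is nonzero, it has slope in $[\frac15,1]$ or equals $a$. In the last case $|Y|\ge5|a|$ and $|a+Y|\ge|Y|$. So (9) holds in every case.

Finally, $|s|=O(|Y|)$ in all cases, with a constant depending only on $n$. ∎

### 4.3 The base polygon

We first bound intersections with even diagonals of $\Pi$. Such a diagonal is $Y=\pm\sum_{j\in J}(f_j-f_{j+1})$, where $J\subset\mathbb Z/N$ has no two consecutive elements. Define
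$$\psi(f_i)=1_J(i-1)+1_J(i)-\tfrac12.$$
On closed classes, $\psi=\pm\operatorname{Int}(Y,\cdot)$.

Give the index $i$ to the vertex between $e_i$ and $e_{i+1}$. On a diagonal joining vertices $i$ and $k$, telescoping shows that $|\psi|$ equals $|1_J(i)+1_J(k)-\frac12|$ for odd rank and $|1_J(i)-1_J(k)|$ for even rank.

Let $s$ have holonomy $Ha+Vb$ in a sector $(a,b)$ of $\Pi$. Let $|s|_0$ be its length in the regular polygon of side $1$. If $Y$ has rank $2$, then (F1) and projection onto $b$ give
$$|\psi(s)|\le H/2+V\le|s|_0/\Phi.\tag{10}$$
For higher rank the same bound holds with an extra factor $1.2$, since $\frac32\le0.6\,[3]$.

An odd diagonal $O=[r]e$ with $r\ge3$ is the sum of a side and an even diagonal $Y=[r-1]v$. Here $v=(e+e')/\Phi$, and $e'$ is either neighbour of $e$. By the triangle inequality,
$$|\lambda(Y)|\le\rho'|Y|\ \text{ and }\ |e-v|+\rho'|v|<|e|\quad\Longrightarrow\quad|\lambda(O)|<|O|.\tag{11}$$

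**Proposition 7.** If $\rho>0.65$, the saddle connections other than the sides of $\Pi$ are slack.

*Proof.* Use normal coordinates. By Lemma 2 and its proof, $\Phi^2>3.918$, $w<0.1$, $h\ge0.479$, and $1/K\le\Theta(0.1)^2/2<0.598$.

The direction of least stretch lies in $(e_0,b)$, so $|s|\ge h|s|_0$ for all $s$. By (10), every even diagonal satisfies
$$|\lambda(Y)|\le\frac{|Y|}{K\Phi^2h^2}\le0.67|Y|.$$
Every sector has an angle $\varphi$ with $\sin\varphi\le w/(\Phi h^2)$, so $\cos\varphi\ge0.975$.

The two choices of $v$ in (11) sum to $\Phi e$, so one of them has $|v|\le|e|/0.975$. For this choice $(1-0.67^2)|v|<2(\cos\varphi-0.67)|e|$. This is the second hypothesis of (11) with $\rho'=0.67$.

Thus $|\lambda(D_k)|<\langle D_k,\hat a\rangle$ for $k\ge2$ in every sector of $\Pi$. Conclude by (F1). ∎

**Proposition 8.** If $\rho\le0.65$, the saddle connections that are neither inner nor outer crossings are slack.

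*Proof.* Scale so that $|e_0|=1$. Put $m=|e_{-1}|$, $G=1/K$ and
$$L=\min\{(\mu+0.8)m-1,\ 2.25m\}.$$
Call $d_j$ *far* if $j\not\equiv0,\pm1\pmod N$. We use the identities
$$|e_2|^2-m^2=(\mu^2-1)(|e_1|^2-1),\qquad |e_{-2}|^2-|e_1|^2=(\mu^2-1)(m^2-1).\tag{12}$$

*Step 1: $G/\Phi<L$.* We use three bounds on $G$.

- For $m\le1.6$: $G\le\frac12l(U)l(W)\le m\bigl(1+\sqrt{\mu^2m^2-\mu^2+1}\bigr)\le\mu m^2+m-\frac12$.
- For $1.6\le m\le3$: $G\le\frac12(|b|^2+|B|^2)\le[3]+m^2$.
- For $m>3$: $z\in\Delta_2$ by (5), so $G/\Phi=\Phi\Omega/\sigma\le2.07m<L$.

The first two bounds are convex in $m$, and they are below $1.9L$ at the endpoints of their ranges.

*Step 2: $|\lambda(d)|<L$ for far $d$.* We have $|\lambda(d)|\le G\sup_s|\psi(s)|/|s|$. Outside the cone spanned by $e_0,e_1$ we have $|s|\ge|s|_0$, so the ratio is at most $1/\Phi$ by (10).

Inside this cone, $\psi(b)=0$ improves (10) to $|\psi(s)|\le H/2+V/\mu$. If $\langle e_0,e_1\rangle\ge0$, then
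$$|s|^2\ge H^2+2HV+2V^2\ge\Phi^2(H/2+V/\mu)^2,$$
and the ratio is again at most $1/\Phi$.

Otherwise $m^2\ge\mu^2+\Omega^2$, and $G\le2\sqrt5\,\Omega$ by Lemma 1. The pair $(\zeta,b)$ gives $G\le\Phi^2|b|$. Since $|s|^2\ge H^2+V^2|b|^2$,
$$\Bigl(\frac{G\,\psi(s)}{|s|}\Bigr)^2\le\frac{G^2}4+\frac{G^2}{\mu^2|b|^2}\le5\Omega^2+5\le5m^2-8<L^2 .$$

*Step 3: lower bounds on lengths.* Let $e=e_j$ with $j\not\equiv0,1\pmod N$. Let $e'$ be its neighbour that comes first in (3). Let $d=[3]e-e'$ be the sum of $e$ and its other neighbour; it is far. We claim
$$[3]|e|-|e'|\ge L.\tag{13}$$

For $j=-1$, the left side is $[3]m-1$. For $j=2$ it is at least $[3]m-1$, by (12) and $|e_2|+m\le[3](|e_1|+1)$. For the other $j$, (12) gives
$$|e|\ge\sqrt{1+(\mu^2-1)(m^2-1)}\ge1+\sqrt{\mu^2-1}\,(m-1).$$
If $n\ge14$, this already gives $\mu|e|\ge L$. If $n=10$, then $|e'|=m$. The left side of (13) is then at least $2.33m-0.72\ge L$ for $m\le3$, and at least $2.25m$ for $m\ge3$. This proves (13).

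It follows that $\langle d,\hat e\rangle\ge L$. The projection of $d$ onto the longer of its two sides is the larger one. So every far $d$ has projection at least $L$ onto both of its sides.

For $j=-1,2$, put $b'=e+e'$. We also claim $\langle d,\hat b'\rangle\ge L$. Write $k=|e|/|e'|$ and $|b'|=(1-\eta)(|e|+|e'|)$. Then
$$\langle d,\hat b'\rangle=\frac{(1+\mu/2)(|e|^2-|e'|^2)}{|b'|}+\frac\mu2|b'|\ \ge\ [3]|e|-|e'|-\eta(3-k)|e'|.$$
By (4), $\eta\le1.09(k-0.8)/(1+k)^2$. Also $(3-k)(k-0.8)\le0.18(1+k)^2$ and $|e'|\le m$. So the right side is at least $[3]m-1-0.2m\ge L$.

*Step 4: conclusion.* The sectors $(e_0,b)$ and $(e_1,b)$ are acute. The other sectors of $\Pi$ are strongly acute by (4). By Lemmas 4 and 6, only the following two kinds of $s$ remain, with $e=e_j$ as in Step 3.

(i) *Diagonals $[r]e$ with $r\ge5$.* We check (11) with $\rho'=0.65$ and $e'$ as in Step 3. Rescale so that $|e|=1$. Since $2|v|\le1+|v|^2$, it suffices to show
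$$1.2275|v|^2+0.65<2\langle e,v\rangle.$$
For fixed $|e'|$, the worst case is equality in (4). The inequality is then affine in $|e'|^2\in[0,1]$, and it holds at both ends.

(ii) *Elements of $T(e)$ with direction between $d_{j-1}$ and $d_j$.* The rank 3 diagonal $e'+d$ is slack by (13) and Step 2.

Suppose both $d_{j-1}$ and $d_j$ are far. Then $s=s_0+xd_{j-1}+yd_j$ with $s_0\in\{0,e,e'+d\}$ and $x,y\ge0$. Projection onto $e$ shows that these are slack, except for the side $e$ itself.

Suppose $j=-1$ or $2$, and $s$ is not inner. Then $s=s_0+kd$ with $k\ge1$ and $s_0\in\{0,e,e'\}+lb'$, where $0\le l\le2k$. In each case $|\lambda(s_0)|\le|s_0|$. The inequality $|s_0+d|\ge|s_0|+L$ is equivalent to
$$2\langle s_0,d\rangle+|d|^2-L^2\ge2L|s_0|.$$
By Step 3, it holds for $l=0$ and is preserved when $b'$ is added to $s_0$. By convexity $|s|\ge|s_0|+kL$, and Step 2 concludes. ∎

## 5. Removing the outer crossings

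By Lemma 3 and Propositions 7 and 8, $K$ is computed by curves whose pieces are inner or are outer crossings. We remove the outer crossings in three regions.

### 5.1 The region $\Delta_2$

Scale so that $e_0=1$, and keep the notation of Lemma 1(a). Put $\eta=|e_2|-[3]$ and $\kappa=[3]/\min|o|$, the minimum being over outer crossings $o$.

We have $|e_2|^2\ge[3]^2+[4]^2|z|^2(1-0.9x)$. Combine this with $|e_2|\le[3]+[4]|z|$, $|z|^2\le\Phi^2/(2x)$, $|z|\le\sqrt2\operatorname{Im}z$ and $1/\sigma-1\le\vartheta^2/2$. We get
$$\frac{\Phi^2\Omega}\eta\Bigl(\frac1\sigma-1\Bigr)\le\frac{1.8\,\delta^2}{x(1-0.9x)}\le\begin{cases}0.47&\text{always,}\\0.11&\text{if }x\ge0.9.\end{cases}\tag{14}$$

An outer crossing is either a side, of length at least $|e_{-2}|$, or has length at least $[5]$. Moreover
$$|e_{-2}|^2=[5]^2+[4]\operatorname{Re}z\,\bigl(\Phi[4]/x-2[5]\bigr)\ge\tfrac12([5]^2+[3]^2).$$
Hence $\kappa\le0.81$, unless $n=10$ and $x\ge0.9$. In that case $\kappa\le0.89$ and $\vartheta^2\le1/99$.

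Let $E$ be the span of the $D_k$ and $\zeta_k$ with $k\ge4$ even. It is the symplectic complement of the span of $\zeta$ and $b$. Write each relative class as $t=\bar t+t^\circ$, with $\bar t$ in the span of $a,b,c$ and $t^\circ\in E$. Then, with a suitable orientation,
$$\Phi^2\Omega\operatorname{Int}(\alpha,\beta)=\bar\alpha\wedge\bar\beta+\Phi^2\Omega\operatorname{Int}(\alpha^\circ,\beta^\circ).\tag{15}$$

Split each curve into *parts* $\xi$ of three kinds, each with a *loss*.

1. The part of an inner piece in the closure of $C_2$. It contributes its own holonomy to $\bar t$. Its loss is $0$.
2. The part of an inner piece in $R_3$. It consists of $k$ segments of holonomy $\pm(D_4+uc)$ with $|u|\le1$, and contributes $\pm kD_4$ to $t^\circ$. Since $|D_4+uc|-|uc|\ge|D_4-c|-|c|=\eta$, it contributes to $\bar t$ a horizontal vector of length at most $|\xi|-k\eta$. Its loss is $\min\{k\eta,(1-\kappa)|\xi|\}$.
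3. An outer crossing $o$, for which $\bar o=\pm c$. Its loss is $(1-\kappa)|o|$.

For two parts of kinds 2 or 3, the wedge term in (15) vanishes, and
$$\Phi^2\Omega\,|\operatorname{Int}(\xi^\circ,\xi'^\circ)|\le\frac{\Phi^2}{\mu[3]}\,\kappa|\xi||\xi'|\le0.86\,\kappa|\xi||\xi'|.\tag{16}$$
Indeed, the intersection number is $0$ for kinds $(2,2)$. For kinds $(2,3)$ it is $k\le|\xi|/(\mu\Omega)$. For kinds $(3,3)$ it is $|\omega|$. If $|\omega|=1$, one of the two crossings is not horizontal, so has length at least $\mu\Omega$. If $|\omega|\ge2$, then (2) gives $|\xi\wedge\xi'|\ge[5]\mu\Omega|\omega|$.

Summing over parts gives
$$\Phi^2\Omega|\operatorname{Int}(\alpha,\beta)|\le l(\alpha)\bigl(l(\beta)-\operatorname{loss}\beta\bigr).$$
So $\sigma\le1$, and $\limsup\operatorname{loss}(\beta_i)/l(\beta_i)\le1-\sigma$ along any maximising sequence. Bounding $\operatorname{Int}(o^\circ,\beta_i)$ part by part in terms of the losses, we get
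$$|\lambda(o)|\le[3]+\Bigl(\frac1\sigma-1\Bigr)\max\Bigl\{\frac{\Phi^2\Omega}\eta,\ \frac{0.86\kappa|o|}{1-\kappa}\Bigr\}\le0.96|o|.$$
The last step uses (14), Lemma 1 and the two cases for $\kappa$. By Lemma 3, the outer crossings can be removed.

**Proof of Theorem B(a) and (d).** We have just shown $\sigma\le1$ on $\Delta_2$. On the geodesic from $j\Phi$ to $k\Phi$, the curves $b-j\zeta$ and $b-k\zeta$ are perpendicular (use $\zeta$ for the endpoint $\infty$), so $\sigma\ge1$. These geodesics lie in the union of the images of $\Delta_2$, which proves (a). Part (d) follows from Lemma 2, and from $\sigma(X_{10})>1.06$ together with (a). ∎

### 5.2 The region $\Delta_1\cap\{R\ge2.55\}$

We show that $K=1/R$ in normal coordinates, so that the pair $(b,B)$ is optimal. This is Theorem B(b), since $\sin\angle(b,B)=1/\cosh\operatorname{dist}(z,\gamma_{0,\Phi})$.

Regard the metric as a quadratic form $q$ on the plane. Each function $\sqrt{q(s)q(t)}$ is concave in $q$, so $1/K$ is concave in $q$. Fix $|b|=1$ and $|B|=R$, and let $g=\langle b,B\rangle$ vary in $[0,\mu/2]$. It suffices to prove $1/K\ge R$ at both ends. At $g=0$ this follows from §5.1.

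So let $g=\mu/2$, that is, $h=\frac12$. Then $e_j\mapsto e_{1-j}$ is an isometry. With $u=\Phi^{-2}$ we have $|e_{-1}|^2=(1-u)^2R^2-(1-3u+u^2)$, which is smallest for $n=10$. Together with $\Phi^4w^2=R^2-\mu^2/4$, this gives
$$|e_{-1}|\ge\tfrac12+\tfrac R2,\qquad \tfrac{\sqrt5}3[3]w\ge\tfrac R2,\qquad w\ge0.58 .\tag{17}$$

Give each crossing a weight $\tau\ge\frac12$:

- $\tau=|p+\frac12|$ for $a+pb$, and for a crossing of $C_k$ as in (F2) with $3\le k<N$;
- $\tau=\max\{|p+1|,\frac12\}$ for a crossing of $C_N$.

Call a crossing *wide* if $k\ge3$. A wide crossing that is not a side has height at least $\frac32\tau$.

We decompose each piece in homology into crossings, using $b=a-(a-b)$ for the piece $b$. Up to symmetry and sign, an inner piece not contained in $C_1$ is a sum of copies of $a+jb$, $c_j$ and $c_j+\epsilon b$, for fixed $j\ge0$ and $\epsilon=\pm1$. We claim that every piece satisfies
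$$|s|\ge\sum\tau+\tfrac R2\,\#\{\text{wide crossings}\}.\tag{18}$$

This is clear for sides and inside $C_1$. For $j=0$ and $\epsilon=-1$, project onto $e_{-1}$. In the other cases, project onto $(\sqrt5/3,\,2/3)$. Each wide crossing then pays its own share, by (17). A wide crossing $c_j+\epsilon' b$, with $\epsilon'\in\{0,\epsilon\}$, together with two copies of $a+jb$ has projection at least
$$3(j+\tfrac12)+\epsilon'-\tfrac13+\tfrac R2+1.49w,$$
which pays for all three. The case of one copy follows by linearity, and $n_1\le2n_3$. This proves (18).

Now pair off the crossings of a curve into closed classes. Within each piece, pair crossings of $C_1$ with wide ones. Then pair the two leftover crossings, if there are any. For a pair, let $M=1$ if it contains a wide crossing and $M=0$ otherwise. Let $T$ be the sum of its weights, plus $1$ if both crossings are wide. Summing over the pairs of a curve,
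$$l\ge T+\tfrac R2M,\qquad l\ge RM .\tag{19}$$
The first inequality follows from (18) and $R\ge2$. For the second, project onto $B$. Each $a+jb$ contributes at least $\langle a,\hat B\rangle$. Each wide crossing contributes at least $R-\langle a,\hat B\rangle\ge R/2$; for outer crossings use $|o|\ge|e_{-1}|$.

Any two pairs satisfy $|\operatorname{Int}|\le TM'+T'M$. To see this, close up every crossing with the class $a-b/2$. A crossing of $C_1$ becomes $\pm\tau b$, which has the same intersection $\pm\tau$ with every wide crossing. Two wide crossings have intersection $\omega$. By (2), $|\omega|\le\tau+\tau'$, and $|\omega|\le1$ if the cylinders differ. If a crossing shares its cylinder with both members of the other pair, the two terms combine to $\pm(p_1-p_2)$. Otherwise the terms from equal cylinders involve distinct crossings. The bound follows in each case.

Put $y=RM$ and $y'=RM'$. By (19),
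$$R\,|\operatorname{Int}|\le(l-\tfrac y2)y'+(l'-\tfrac{y'}2)y=ll'-(l-y)(l'-y')\le ll'. \qquad∎$$

### 5.3 The region $\Delta_1\cap\{R\le2.55\}$

Let $K_0$ be the supremum over curves with pieces in $T(e_0)\cup T(e_1)$. We show $K=K_0$.

**Shortening the list.** We may assume that every piece lies in $T(e_0)\cup T(e_1)$, or is an outer crossing that is a side or diagonal of $\Pi$. If $\rho>0.65$, this is Proposition 7. If $\rho\le0.65$ and $\langle e_0,e_1\rangle\ge0$, it follows from Lemma 5.

Otherwise we check (8) for the sectors $(e_0,b)$ and $(e_1,b)$. Here $F(\delta)=\sqrt{w^2+(h+\delta)^2}$, with $h$ replaced by $1-h$ for the second sector. The three left sides in (8) increase with $h$ and decrease with $w$. For the middle one, use the concavity of $F'$, which gives $F'(1)-F'(0)\ge F''(1)$ and $F(1)-F(0)\ge F'(1)/2$.

So it suffices to evaluate at the extreme values allowed by $h\ge\Phi^{-2}$ and $w\le2.55\,\Phi^{-2}$. The bound on $\rho$ comes from Lemma 1(b).

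| | $h$ | $w$ | $\rho\le$ | $\delta_0$ | $\frac{F(\delta_0)-F(0)}{\delta_0}$ | $F(1)-F(0)$ | $F'(1)$ |
|---|---|---|---|---|---|---|---|
| $n=10$ | 0.27639 | 0.70481 | 0.5783 | 0.5 | 0.583… | 0.700… | 0.875… |
| $n\ge14$ | 0.25 | 0.671 | 0.47 | 0.4 | 0.545… | 0.702… | 0.881… |

Both rows satisfy (8). By (3) and (5), the remaining outer pieces have length at least $|e_2|$.

**Two moves.** By (F3), elements of $T(e_0)$ have the form $\pm(s_0+xB)$, with $s_0\in\{yb,\ yb\pm e_0\}$ and $x,y\ge0$. Since $\langle b,B\rangle\ge0$ and $|B|^2\ge2\langle e_0,B\rangle\ge0$,
$$|s_0+xB|\ \text{ is nondecreasing in the integer }x\ge0.\tag{20}$$
The same holds for $T(e_1)$, with $e_1$ and $B^*$. Hence neither substitution $f_{-1}\to f_0$ nor $f_2\to f_1$ lengthens an inner piece.

Write inner classes as $s=\sum s_jf_j$ and $t=\sum t_jf_j$, with $-1\le j\le2$. Then:

- the move $f_2\to f_1$ in $t$ changes $I(s,t)$ by $-t_2(s_1+s_2)$;
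- the move $f_{-1}\to f_0$ in $t$ changes $I(s,t)$ by $t_{-1}(s_{-1}+s_0)$.

The classes $B,b,B^*$ have representatives disjoint from all outer crossings. So for outer $o,o'$, with all pieces oriented from $P$ to $Q$,
$$\operatorname{Int}(s-o,\,t-o')=I(s,t)+\omega(o,o').$$
Likewise $\operatorname{Int}(s-o,t)=I(s,t)$ if $t$ is a closed inner class.

*Case 1: $\alpha=s-o$, and $\beta=t$ has only inner pieces.* Assume $I(s,t)>0$. Replacing $o$ by $f_2$ changes Int by $-t_2$, and replacing it by $f_{-1}$ changes Int by $t_{-1}$. So we are done unless $t_2>0>t_{-1}$. The integers $s_{-1}+s_0$ and $s_1+s_2$ sum to $1$, so one of them is nonpositive. The corresponding move kills $t_{-1}$ or $t_2$ without decreasing Int.

*Case 2: $\alpha=s-o$ and $\beta=t-o'$, with $|\omega|\le1$.* After exchanging the curves, assume $I(s,t)\ge0$. Put $u=t_{-1}+t_0$ and $v=s_1+s_2$. By the moves, we may assume that $s_{-1}>0$ implies $u\ge1$, and that $t_2>0$ implies $v\ge1$. Also $s_{-1}s_2=t_{-1}t_2=0$. Replace $(o,o')$ as follows.

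| Condition | Replacement | New $\operatorname{Int}$ minus $I(s,t)$ |
|---|---|---|
| $s_{-1}\le0,\ t_2\le0$ | $(f_2,f_{-1})$ | $1-s_{-1}-t_2$ |
| $s_{-1}>0,\ t_2\le0$ | $(f_1,f_2)$ | $u-t_2$ |
| $s_{-1}\le0,\ t_2>0$ | $(f_{-1},f_0)$ | $v-s_{-1}$ |
| $s_{-1}>0,\ t_2>0$ | $(f_0,f_1)$ | $u+v-1$ |

Each entry of the last column is at least $1\ge|\omega|$, and no length increases.

*Case 3: $\alpha$ has two outer pieces.* Then $\operatorname{Int}=0$ unless $\beta$ has an outer piece, in which case $l(\alpha)l(\beta)\ge l(U)l(W)$. Diagonals of rank less than $N$ come in two homologous copies. So we can choose the pieces to have no interior intersections, except between the two long diagonals $[N]e_0$ and $[N]e_1$. Apart from that exception $|\operatorname{Int}|\le2$, and the pair $(U,W)$ does at least as well.

*The exception.* By (2), it remains to treat Cases 2 and 3 when $\alpha$ contains one long diagonal and $\beta$ the other. The bound on $|\operatorname{Int}|$ is then larger by $1$.

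Let $l_0,l_0'$ be the lengths obtained by counting these diagonals as $|e_{-1}|$ and $|e_2|$, in a suitable order. The arguments above give $|\operatorname{Int}|-1\le K_0l_0l_0'$. We have $l_0,l_0'\ge|B|$ and $K_0\ge1/(|b||B|)$. So it suffices to show that the unused length is at least $|b|$.

Now $|e_{-1}|^2+|e_2|^2+2\mu|b|^2=[3]^2(|e_0|^2+|e_1|^2)$ and $|e_1|\le3|e_0|$. By Cauchy–Schwarz,
$$(|e_{-1}|+|e_2|+|b|)^2\le\bigl(2+\tfrac1{2\mu}\bigr)\tfrac58[3]^2(|e_0|+|e_1|)^2\le[5]^2(|e_0|+|e_1|)^2 .$$
This is the required inequality, so $K=K_0$.

### 5.4 Proof of Theorem A

In all three regions, $K$ is computed by curves with inner pieces. Scale so that $e_0=1$, which gives $\Omega=\Phi\operatorname{Im}z$.

For $s=(j,x,y)\in\mathcal A$, the $j$-th twist of $a+x\zeta+yb$ is represented by a path from $P$ to $Q$ of length $\ell_s$. It is a saddle connection if $y\ne0$, and a chain of parallel saddle connections if $y=0$. By (F3), every inner saddle connection from $P$ to $Q$ arises in this way. The closed ones arise as normalised limits when $y\to\infty$.

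The class of this path is $a+x\zeta+(y+j(2x+1))b+jxD_4$. Finally, $\operatorname{Int}(\zeta,b)=\pm1$, and $D_4$ has zero intersection with both $\zeta$ and $b$. This gives the formula. ∎

## 6. The maximum

**Proposition 9.** On $\Delta$ we have $\sigma\le\max\{\sigma_1,1\}$ for $n\ge14$, and $\sigma\le\max\{\sigma_1,1.06\}$ for $n=10$.

*Proof.* By §5.1 and §5.2, we may work in the setting of §5.3. Use normal coordinates, and put $h^*=1-h$ and $g^*=\mu-g\ge g$.

Work modulo $D_4=B+B^*$, which does not affect intersections here. By (20), we may cancel terms $\pm B,\pm B^*$ that point in opposite horizontal directions in the two pieces of a curve. So each curve can be oriented to contain only the terms $B$ and $-B^*$.

For a class $\alpha=xB+yb$, put $p_\gamma(\alpha)=(x\Phi^2w,\ y+x\gamma)$. This replaces the heights $g$ of $B$ and $-g^*$ of $-B^*$ by $\gamma$. Call $\alpha$ *$\gamma$-tame* if $|p_\gamma(\alpha)|\le l(\alpha)$. We have $\Phi^2w|\operatorname{Int}(\alpha,\beta)|=|p_\gamma(\alpha)\wedge p_\gamma(\beta)|$, so two $\gamma$-tame curves contribute at most $1$ to $\sigma$.

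A curve is tame if its new height is at most the sum of the old heights of its pieces, all in absolute value. For $|\gamma|\le g$, the absolute height of a piece can increase only for $xB-e_0$ and $e_1-xB^*$, with $x\ge1$. For the latter it does not increase if $\gamma\le g^*-2h^*/x$.

Put $\gamma_0=g^*-2h^*=\mu-1-\mu h$. If $\gamma_0\ge g$, all curves are $g$-tame. So assume $\gamma_0<g$, which forces $h>0.309$. Put $\gamma_1=\frac12(\gamma_0+g)=h-1+\mu/2>0$, and
$$U_{x,p}=(xB-e_0)-(e_1+pb),\qquad W_q=(e_0+qb)-e_2\qquad(x\ge1,\ p,q\ge0).$$

*Every curve other than the $U_{x,p}$ is $\gamma_0$-tame.* Only curves containing $xB-e_0$ need checking. If the other piece is $e_0+yb+x'B$ with $y\ge0$, the new height is $y+(x+x')\gamma$, which is harmless. If the other piece contains $-B^*$, it suffices that $(g+\gamma)+(g^*+\gamma)\ge2h$. This holds for $\gamma\ge\gamma_0$, because $\mu\ge\frac32$.

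*Every curve other than the $W_q$ is $\gamma_1$-tame.* The two checks above also apply at $\gamma_1$. Since $\gamma_1\le g^*-h^*$, it remains to treat the $U_{x,p}$ and the curves containing $e_1-B^*=-e_2$.

Suppose a curve contains $-e_2$. If the other piece is $-(e_1+yb+x'B^*)$, the new height is $-y+(1+x')\gamma_1$, which is harmless. If the other piece contains $B$, it saves at least $g-\gamma_1$. This equals the excess $\gamma_1-\gamma_0$ of $-e_2$.

For $U_{x,p}$, put $y=p+h^*\ge\frac12$ and $s=xB-e_0$. We may assume $x\gamma_1<h$, so the new absolute height is at most $y+0.191$. We have $|s|\ge\frac12$ and $w\le|s|/[3]$, so
$$l^2-(x\Phi^2w)^2\ge y^2+2|s|\bigl(\sqrt{w^2+y^2}-w\bigr)\ge y^2+\frac{2|s|y^2}{y+0.764|s|}\ge y^2+0.56y\ge(y+0.191)^2 .$$

It remains to treat the pairs $(U_{x,p},W_q)$, whose intersection number is $x(q+1)+p+1$.

*The case $x\ge2$.* We have $l(U_{x,p})\ge|(x\Phi^2w,\ p+h^*+xg-h)|$ and $l(W_q)\ge|(\Phi^2w,\ q+h+g^*-h^*)|$. Hence
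$$\frac{l(U_{x,p})\,l(W_q)}{\Phi^2w}-\operatorname{Int}\ \ge\ x(\mu-2+2h)-2h\ \ge\ 2\mu-4+2h .$$
This is positive for $n\ge14$. For $n=10$ it is at least $-0.146$, and $\operatorname{Int}\ge3$, so the contribution to $\sigma$ is below $1.06$.

*The case $x=1$.* For $0\le\varsigma\le1$, project the two pieces onto unit vectors with vertical components of size $\varsigma$ and $\varsigma/[3]$. This shows that $l(U_{1,p})$ and $l(W_p)$ are both at least
$$\varsigma\bigl(p+\mu/[3]\bigr)+w\Bigl(\sqrt{1-\varsigma^2}+\sqrt{[3]^2-\varsigma^2}\Bigr).$$
Put $u=\Phi^2w\le2.55$. Taking $\varsigma=1$ gives the bound $p+0.618+0.668u$. Taking $\varsigma=0.7$ and $p=0$ gives $0.432+0.894u$. Now
$$(1.618+0.668u)(0.432+0.894u)>3u,\qquad(1.618+0.668u)^2>4u,$$
and each factor exceeds $u$. So $l(U_{1,p})l(W_q)>u(2+p+q)$ unless $p=q=0$. That last pair is $(U,W)$. ∎

**Proof of Theorem B(c).** For nonparallel saddle connections $s,t$, the ratio $|s||t|/|s\wedge t|$ is the hyperbolic cosine of the distance from $z$ to the geodesic joining their directions [BLM, §4]. So $1/\sigma_1$ is a positive combination of four such functions, and is strictly convex on $\mathbb H^2$.

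It is also invariant under the reflection $h\mapsto1-h$. Hence $\sigma_1$ has a unique maximum. This maximum lies on the line $h=\frac12$, where $\sigma_1=S(w)$.

For $n\ge18$, Cauchy–Schwarz gives
$$\Theta(r)\ge(0.43+0.845[3])\,r+0.451+0.267(\mu-1).$$
The AM–GM inequality and $\mu\ge1.879$ then give $\Theta(r)^2>2\Phi^2r$. So $\sigma_1<1$, and the maximum of $\sigma$ is $1$ by Proposition 9 and Theorem B(a).

For $n=10$ we have $S(\frac14)>1.09$, and for $n=14$ we have $S(\frac14)>1.01$. In both cases $r_0<\frac14$ and $S(r_0)<S(\frac14)$. So the maximum point of $\sigma_1$ has $w>r_0$ and lies in $\Delta$. By Proposition 9, it is the unique maximum of $\sigma$ in $\Delta$. ∎
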